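\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\reach}{\mathsf{Reach}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\sol}{\mathsf{sol}}

\title{Weighted Group Feedback Vertex Set in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
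A group feedback vertex set of a group labeled graph is a set of vertices that meets all of its non-null cycles. Odd cycle transversals, subset feedback vertex sets and vertex multiway cuts are special cases. A solution of size at most $k$ can be found in time $2^{\bigoh(k)}n^{\bigoh(1)}$, but the algorithms that achieve this rely on exchange arguments which fail when the vertices have weights. For a \emph{lightest} solution of size at most $k$, the known bound is $2^{k^{\bigoh(1)}}n^{\bigoh(1)}$, obtained by flow-augmentation.

We solve the weighted problem deterministically in time $2^{\bigoh(k)}n^{\bigoh(1)}$, for arbitrary weights and arbitrary groups. The exponent is asymptotically optimal under the Exponential Time Hypothesis. The proof develops the treewidth reduction argument of Lokshtanov, Ramanujan and Saurabh. Every minimal multiway cut of size at most $k$ is captured by a decomposition of width $\bigoh(k)$ whose bags come from one precomputed list of $2^{\bigoh(k)}n$ sets.
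\end{abstract}

\section{Introduction}

In {\sc Group Feedback Vertex Set}, the arcs of a graph carry elements of a group, and we ask for at most $k$ vertices that meet every cycle whose value is not the identity. The problem was introduced to parameterized complexity by Guillemot \cite{Guillemot}. It contains {\sc Odd Cycle Transversal}, {\sc Subset Feedback Vertex Set} and {\sc Vertex Multiway Cut}. Single-exponential algorithms were found for {\sc Odd Cycle Transversal} by Reed, Smith and Vetta \cite{RSV}, and for {\sc Vertex Multiway Cut} by Chen, Liu and Lu \cite{CLL}. For general groups, Cygan, Pilipczuk and Pilipczuk \cite{CPP} obtained the bound $2^{\bigoh(k\log k)}n^{\bigoh(1)}$, which Iwata, Wahlstr\"om and Yoshida \cite{IWY} improved to $4^kn^{\bigoh(1)}$.

In the \emph{weighted} version, we want a solution of minimum weight among those with at most $k$ vertices. The parameter is still $k$, and the weights are unrestricted. The algorithms above do not apply. Each of them at some point replaces a hypothetical solution by one that is no larger, and the replacement may be much heavier.

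The general tools that tolerate weights are slower. The treewidth reduction theorem of Marx, O'Sullivan and Razgon \cite{MOR} gathers all small minimal separators in one graph of bounded treewidth. That treewidth can be exponential in $k$, so dynamic programming on it takes doubly exponential time. Randomized contractions \cite{CCHPP} and vertex-unbreakable decompositions \cite{CKL} have superlinear exponents. Flow-augmentation has an overhead of $2^{\bigoh(k\log k)}$ for undirected edge cuts \cite{KKPW2}, and of $2^{\bigoh(k^4\log k)}$ in the directed form that is used for vertex cuts \cite{KKPW1}. With the latter, Kim, Masa\v{r}\'ik, Pilipczuk, Sharma and Wahlstr\"om \cite{KMPSW} solved the weighted versions of {\sc Group Feedback Vertex Set} and {\sc Multicut} in time $2^{k^{\bigoh(1)}}n^{\bigoh(1)}$.

This leaves the question of whether weights force a worse dependence on $k$. To our knowledge, no single-exponential algorithm was known even for weighted {\sc Odd Cycle Transversal} or weighted {\sc Vertex Multiway Cut}. We settle the question for {\sc Group Feedback Vertex Set}, and hence for its special cases.

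\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is a deterministic algorithm that, given a $\Gamma$-labeled graph $(G,\Lambda)$, weights $\omega:V(G)\to\mathbb{Z}_{\geq 0}\cup\{\infty\}$ and an integer $k$, runs in time $2^{\bigoh(k)}n^{\bigoh(1)}$ and does one of the following.
\begin{itemize}
\item It returns a group feedback vertex set of minimum weight among those of size at most $k$.
\item It correctly reports that there is no group feedback vertex set of size at most $k$.
\end{itemize}
The group may be infinite and non-abelian. It is accessed only through products, inverses and equality tests, and the constants do not depend on it.
\end{restatable}

\begin{corollary}\label{cor:main}
The weighted versions of {\sc Odd Cycle Transversal}, {\sc Subset Feedback Vertex Set} and {\sc Vertex Multiway Cut} can be solved in time $2^{\bigoh(k)}n^{\bigoh(1)}$. Weighted {\sc Vertex Multicut} with $p$ terminal pairs can be solved in time $2^{\bigoh(k+p)}n^{\bigoh(1)}$. The same bounds hold for edge deletion.
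\end{corollary}

If we attach a pendant terminal to every vertex of a graph, its vertex covers become the multiway cuts. Hence $2^{\bigoh(k)}$ cannot be replaced by $2^{o(k)}$ in Theorem \ref{thm:main} unless the Exponential Time Hypothesis fails \cite{IPZ}.

\begin{table}[t]
\centering
{\footnotesize
\begin{tabular}{llll}
\toprule
Problem & Unweighted & Weighted, previously & Weighted, here\\
\midrule
{\sc Odd Cycle Transversal} & $2^{\bigoh(k)}$ \cite{RSV} & $2^{k^{\bigoh(1)}}$ \cite{KKPW1,KMPSW} & $2^{\bigoh(k)}$\\
{\sc Vertex Multiway Cut} & $2^{\bigoh(k)}$ \cite{CLL,CPPW} & $2^{k^{\bigoh(1)}}$ \cite{KMPSW} & $2^{\bigoh(k)}$\\
{\sc Subset Feedback Vertex Set} & $2^{\bigoh(k)}$ \cite{IWY} & $2^{k^{\bigoh(1)}}$ \cite{KMPSW} & $2^{\bigoh(k)}$\\
{\sc Group Feedback Vertex Set} & $2^{\bigoh(k)}$ \cite{IWY} & $2^{k^{\bigoh(1)}}$ \cite{KMPSW} & $2^{\bigoh(k)}$\\
\bottomrule
\end{tabular}}
\caption{Dependence of the running time on the solution size $k$.}
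\end{table}

\paragraph{Our techniques.}
We start from the treewidth reduction lemma in the proof by Lokshtanov, Ramanujan and Saurabh \cite[Section 3]{LRS} of the half-integral Erd\H{o}s--P\'osa property for non-null cycles. They join a new sink $q^\star$ to a prescribed set by paths of length two, and enlarge one side of an unknown cut until it is bounded by an important separator towards $q^\star$. Each prescribed vertex on the enlarged side uses up one vertex of the separator, so there are few of them. The prescribed vertices that are never reached belong to no small minimal cut. We use both halves of this argument.

The first half tells us how an unknown solution partitions and labels a set $W$ of vertices. It finds the vertices of $W$ in one component at a cost exponential in the boundary of that component. One deleted vertex may border many components, so these costs do not add up to $\bigoh(k)$ on their own. We use the linear programming relaxation of {\sc Vertex Multiway Cut} to discover shared vertices before they have been paid for too often. This gives a list of $2^{\bigoh(k+|W|)}$ possibilities that covers \emph{every} solution, as the weighted setting requires.

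The second half lets us discard a part of a subproblem that the solution avoids, leaving a boundary of size $\bigoh(k)$. Repeating this could produce $n^{\Omega(k)}$ different subproblems. To prevent that, we fix an arbitrary order of the vertices and enlarge every subproblem until its boundary is an important separator towards the earlier vertices. Only $2^{\bigoh(k)}n$ sets have this form. We move the boundaries of subproblems but never the solution, so the weights play no role until the final dynamic program.

\paragraph{Related work on cut problems.}
Important separators are due to Marx \cite{Marx}. They have been used to build decompositions by Cygan et al.\ \cite{CLPPS} and by Korhonen and Lokshtanov \cite{KL}, and to bound the number of reachable subsets of a terminal set by Anand, Lee, Li and Saranurak \cite{ALLS}. Dynamic programming over a list of connected sets with small boundaries goes back to \cite{ACP,BT}. Our reduction from group labeled graphs to multiway cuts follows \cite{Guillemot,CPP}, with fewer guesses. Branching on the multiway cut relaxation comes from \cite{Guillemot,CPPW}, and Lemma \ref{lem:forced} is a form of an observation of Chu et al.\ \cite{Chu}.

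Recently, Kumabe \cite{Kumabe} and Anand, Kipouridis and W\k{e}grzycki \cite{AKW} gave single-exponential algorithms for {\sc Minimum Bisection} by constructing edge-unbreakable decompositions. These concern edge cuts, in which a deleted element borders at most two components.

\section{Preliminaries}

We write $n$ for the size of the input. For a vertex set $A$, the sets $N(A)$ and $N[A]$ are its open and closed neighborhoods. We identify components with their vertex sets. We use the submodular inequality
\[
|N(A\cap B)|+|N(A\cup B)|\leq |N(A)|+|N(B)|.
\]

\paragraph{{\sf Group Labeled Graphs}.}
A $\Gamma$-labeled graph $(G,\Lambda)$ is a loopless digraph with a label $\Lambda(a)\in\Gamma$ on each arc $a$. Paths, cycles and components are those of the underlying undirected graph. The \emph{value} of a path or cycle is the ordered product of its labels, where the label of an arc traversed backwards is inverted. A cycle is \emph{non-null} if its value is not $1_\Gamma$. A \emph{gfvs} is a vertex set meeting all non-null cycles.

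A labeling $\lambda:V(G)\to\Gamma$ is \emph{consistent} if $\lambda(v)=\lambda(u)\Lambda(a)$ for every arc $a=(u,v)$. One exists exactly when there is no non-null cycle, and it can be found by graph search \cite{Guillemot,CPP}. In that case the value of a path depends only on its ends.

Let $W$ be a gfvs. Take a consistent labeling $\lambda$ of $G-W$, extend it by $1_\Gamma$ on $W$, and relabel each arc $a=(u,v)$ by $\lambda(u)\Lambda(a)\lambda(v)^{-1}$. This \emph{untangling} gives every arc of $G-W$ the label $1_\Gamma$. It preserves the set of non-null cycles and the values of paths with both ends in $W$.

\paragraph{{\sf Separators}.}
We write $\reach_G(A,S)$ for the set of vertices reachable from $A$ in $G-S$. For disjoint sets $A$ and $B$, an \emph{$A$-$B$ separator} is a set $S\subseteq V(G)\setminus(A\cup B)$ meeting all $A$-$B$ paths. It is \emph{important} if it is inclusion-minimal and no $A$-$B$ separator $S'$ has $|S'|\leq|S|$ and $\reach(A,S')\supsetneq\reach(A,S)$.

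\begin{proposition}[{\cite{Marx,CLL}; see \cite[Chapter 8]{Book}}]\label{prop:imp}
Suppose that an $A$-$B$ separator exists.
\begin{enumerate}
\item There are at most $4^p$ important $A$-$B$ separators of size at most $p$, and they can be listed in time $4^pn^{\bigoh(1)}$.
\item For every $A$-$B$ separator $S$, there is an important one $S'$ with $|S'|\leq|S|$ and $\reach(A,S')\supseteq\reach(A,S)$.
\item There is a minimum $A$-$B$ separator $S$ such that $\reach(A,S)\supseteq\reach(A,S')$ for every minimum $A$-$B$ separator $S'$. It is called the \emph{furthest} one and can be found in polynomial time.
\end{enumerate}
\end{proposition}

\paragraph{{\sf Multiway cuts}.}
Let $\cP=\{P_1,\dots,P_\ell\}$ be a partition of a set $T\subseteq V(G)$ of terminals. A \emph{$\cP$-multiway cut} is a set $X\subseteq V(G)\setminus T$ meeting every path between different parts. One of size at most $k$, if it exists, can be found in time $4^kn^{\bigoh(1)}$ \cite{CLL}. A $\cP$-multiway cut $X$ is inclusion-minimal exactly when every $x\in X$ lies on a path between different parts that contains no other vertex of $X$.

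\begin{observation}\label{obs:restrict}
Let $X$ be a minimal $\cP$-multiway cut and let $R\subseteq V(G)\setminus T$. Let $D=X\cap N(R)$, and let $\cQ$ be the partition of $N(R)\setminus D$ given by the components of $G[N[R]]-X$. Then $X\cap R$ is a minimal $\cQ$-multiway cut in $G[N[R]]-D$.
\end{observation}

\begin{proof}
It is a $\cQ$-multiway cut by definition. For $x\in X\cap R$, take a path between different parts of $\cP$ that meets $X$ only in $x$. Follow it from $x$ in both directions until it first leaves $R$. The two vertices reached belong to $N(R)\setminus D$ and lie in different components of $G-X$. So they lie in different parts of $\cQ$, and $x$ cannot be omitted.
\end{proof}

\paragraph{{\sf The relaxation}.}
Let $\cA=(A_1,\dots,A_t)$ be disjoint vertex sets of a graph $H$, and let $U\subseteq V(H)$. Consider the linear program that minimizes $\sum_v x_v$ over vectors $x\geq0$ that vanish on $U\cup A_1\cup\dots\cup A_t$ and sum to at least $1$ on every path between different sets of $\cA$. Let $\mu(H,\cA,U)$ be \emph{twice} its optimum, or $\infty$ if it is infeasible.

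\begin{proposition}[\cite{GVY}]\label{prop:lp}
The value $\mu(H,\cA,U)$ can be computed in polynomial time. If it is finite, there is an optimal solution with entries in $\{0,\frac12,1\}$.
\end{proposition}

The usual statement has single terminals and $U=\emptyset$. To reduce to it, identify each $A_s$ to one vertex, and remove each non-terminal of $U$ after turning its neighborhood into a clique.

\paragraph{{\sf Remark}.}
A group operation counts as one step. All group elements that we use are products of polynomially many input labels and their inverses.

\section{Pattern enumeration lemma}

In this section we list the ways in which small solutions can interact with a given gfvs.

\begin{definition}
Let $W$ be a gfvs of $(G,\Lambda)$, with a fixed linear order. The {\bf pattern} of a gfvs $X$ on $W$ is the following function $\sigma$. For $w\in W\cap X$, put $\sigma(w)=\del$. For $w\in W\setminus X$, put $\sigma(w)=(r,\gamma)$, where $r$ is the first vertex of $W$ in the component of $G-X$ containing $w$, and $\gamma$ is the value of an $r$-$w$ path in $G-X$.
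\end{definition}

\begin{lemma}\label{lem:patterns}
Given $(G,\Lambda)$, a gfvs $W$ and an integer $k$, one can compute in time $2^{\bigoh(k+|W|)}n^{\bigoh(1)}$ a list of at most $2^{11k+3|W|}$ functions that contains the pattern on $W$ of every gfvs of size at most $k$.
\end{lemma}

We will describe a polynomial time procedure that determines the pattern of a hidden solution by asking at most $11k+3|W|$ yes/no questions about it. The list is obtained by trying all sequences of answers.

\subsection{Exploring a hidden set}

The first ingredient uses the auxiliary graph of \cite{LRS}.

\begin{lemma}\label{lem:explore}
Let $H$ be a graph, $\Pi\subseteq V(H)$ and $p\in V(H)$, and let $L\subseteq V(H)$ be a hidden set containing $p$. There is a polynomial time procedure that asks questions of the form ``is $u\in L$?'' and finds sets $A$ and $R$ such that the following hold for $K=L\cap R$ and some integer $\rho\geq 0$.
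\begin{enumerate}
\item We have $p\in A\subseteq K$, and $K$ is a union of components of $H[L]$.
\item The procedure determines $K\cap\Pi$ and asks at most $2(\rho+|K\cap\Pi|)$ questions.
\item There are $\rho$ paths from $A$ to distinct vertices of $N(L)$ that are disjoint outside $A$ and lie in $K$ except for their last vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a vertex $q^\star$ to $H$, and for each $\pi\in\Pi$ add a vertex $\pi^\star$ adjacent to $\pi$ and $q^\star$. Start with $A=\{p\}$ and $O=\emptyset$. At all times, $S$ denotes the furthest minimum $A$-$q^\star$ separator and $R=\reach(A,S)$. Thus $R\subseteq V(H)$ and $S=N(R)$. While $S$ contains a vertex $u\in V(H)\setminus O$, ask whether $u\in L$. If so, add $u$ to $A$. If not, add $u$ to $O$ and join it to $q^\star$. A separator always exists, since $A$ contains no neighbor of $q^\star$.

A negative answer changes neither $S$ nor $R$, because $S$ remains a separator and no new separator appears. Suppose that the answer is positive, and let $S'$ and $R'$ be the new sets. Since $N(R\cap R')$ separates the old set $A$ from $q^\star$, it has size at least $|S|$. Submodularity gives $|N(R\cup R')|\leq|S'|$, and so $R\subseteq R'$ because $S'$ is furthest. Now $u\in R'\setminus R$ has a neighbor in $R$, so the old set $A$ reaches strictly more after deleting $S'$ than after deleting $S$. Hence $|S'|>|S|$.

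As $R$ only grows, every vertex of $O$ is adjacent to both $R$ and $q^\star$, and so belongs to $S$. When the loop ends, we therefore have
\[
S=O\cup\{\pi^\star:\pi\in R\cap\Pi\}.
\]
We finish by asking about each vertex of $R\cap\Pi$, which determines $K\cap\Pi$. The loop had at most $|S|$ positive answers, so the total number of questions is at most $|S|+|O|+|R\cap\Pi|=2|S|$. This gives the second property with $\rho=|S|-|K\cap\Pi|$. The first holds because $N_H(R)=O$ is disjoint from $L$.

By Menger's theorem, there are $|S|$ paths from $A$ to the distinct vertices of $S$ that are disjoint outside $A$ and lie in $R$ except for their last vertices. Exactly $\rho$ of them end in $O$ or at a vertex $\pi^\star$ with $\pi\notin L$. Each of these visits a vertex of $H$ outside $L$. Stopping each at its first such vertex gives the third property.
\end{proof}

\subsection{Forced vertices}

We call a vertex $v$ \emph{forced} for $(H,\cA,U)$ if $\mu(H,\cA,U\cup\{v\})>\mu(H,\cA,U)$. Chu et al.\ \cite{Chu} observed that, when no vertex is forced, $\mu$ is the sum of the sizes of the minimum isolating cuts. We need the following consequence. We include a proof, based on the relaxation of equality constraints in \cite{IWY}.

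\begin{lemma}\label{lem:forced}
Let $\cA=(A_1,\dots,A_t)$ and $\cA'=(A_1,\dots,A_{t-1})$. Suppose that $\mu(H,\cA,U)$ is finite and no vertex is forced. If $H$ has $m$ paths from $A_t$ to $A_1\cup\dots\cup A_{t-1}$ that are disjoint outside $A_1\cup\dots\cup A_t$, then
\[
\mu(H,\cA,U)\geq\mu(H,\cA',U)+m.
\]
\end{lemma}

\begin{proof}
A \emph{coloring} gives each edge of $H$ either a color from $\{1,\dots,t\}$ or the blank symbol $\bot$. A vertex costs $0$ if all its edges have the same symbol, $2$ if they include two different colors, and $1$ otherwise. A coloring is \emph{feasible} if, for every $s$, all edges at $A_s$ have color $s$, and all vertices of $U$ cost $0$.

The minimum total cost of a feasible coloring is $\mu(H,\cA,U)$. Indeed, a path between different sets of $\cA$ has two consecutive edges of different colors, or a maximal run of blank edges whose two ends have positive cost. So the halved costs solve the linear program. Conversely, take a half-integral solution $x$. Let $I_s$ be the set reachable from $A_s$ through vertices of value $0$. Give the edges at $I_s$ color $s$, and leave all other edges blank. This is a feasible coloring in which each vertex $v$ costs at most $2x_v$.

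For symbols $a$ and $b$, let $a\sqcap b$ be $a$ if $a=b$, and $\bot$ otherwise. Let $a\sqcup b$ be the unique color in $\{a,b\}$ if there is exactly one, and $\bot$ otherwise. Applied edge by edge, both operations preserve feasibility. We claim that at each vertex, the costs of $\varphi\sqcap\psi$ and $\varphi\sqcup\psi$ sum to at most those of $\varphi$ and $\psi$. Consider only the edges at this vertex, and assume that $\varphi$ costs no more than $\psi$. The claim is immediate if both cost $0$, if both cost $2$, or if $\varphi$ is entirely blank. Otherwise $\varphi$ uses exactly one color $a$, and there are three cases.
\begin{itemize}
\item If $\psi$ costs $2$, then $\varphi\sqcap\psi$ costs at most $1$. Also $\varphi\sqcup\psi$ costs at most $2$, and at most $1$ if $\varphi$ is constant.
\item If $\psi$ costs $1$ and uses $a$, then both results cost at most $1$. Moreover $\varphi\sqcup\psi$ is constant if $\varphi$ is.
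\item If $\psi$ costs $1$ and uses another color, then $\varphi\sqcap\psi$ is entirely blank. Again $\varphi\sqcup\psi$ costs at most $2$, and at most $1$ if $\varphi$ is constant.
\end{itemize}

It follows that the optimal colorings are closed under $\sqcap$. Let $\varphi$ be obtained by applying $\sqcap$ to all of them. A vertex of cost $2$ in $\varphi$ would cost $2$ in every optimal coloring, and so would be forced. Hence there is no such vertex. Each of the $m$ paths begins with color $t$ and ends with another color, so it contains a vertex of cost $1$ whose edges use $t$ and $\bot$. These vertices lie outside all sets of $\cA$, so they are distinct. Replacing $t$ by $\bot$ everywhere gives a coloring that is feasible for $\cA'$ and is cheaper by at least $m$.
\end{proof}

\subsection{Determining the pattern}\label{sec:ports}

Let $W$ be a gfvs, and untangle the labels on $G-W$. The \emph{port graph} $H$ is the undirected graph obtained from $G-W$ as follows. For each arc between $w\in W$ and $u\notin W$ whose value from $w$ to $u$ is $\gamma$, join $u$ to a vertex $[w,\gamma]$. For each arc $(w,w')$ inside $W$ with label $\gamma$, join $[w,\gamma]$ to $[w',1_\Gamma]$. Each vertex $[w,\gamma]$ is created only once and is called a \emph{port} of $w$.

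Let $X$ be a gfvs disjoint from $W$. We extend its pattern $\sigma$ to $H-X$. A vertex of $G-X$ whose component meets $W$ gets its value by the same rule as the vertices of $W$, and the other vertices of $G-X$ get a dummy value. For ports, we put
\begin{equation}\label{eq:port}
\sigma([w,\gamma])=(r,\lambda\gamma),\qquad\text{where }\sigma(w)=(r,\lambda).
\end{equation}
Then $\sigma$ is constant on each component of $H-X$. Different ports of $w$ have different values, and the value of any one of them determines $\sigma(w)$.

\begin{proof}[Proof of Lemma \ref{lem:patterns}]
Let $X$ be a hidden gfvs of size at most $k$. With $|W|$ questions we learn $X\cap W$, and we delete these vertices. So assume that $X\cap W=\emptyset$, and let $H$ and $\sigma$ be as above.

The procedure maintains sets $F\subseteq X$ and $U\subseteq V(H)\setminus X$, both initially empty. It works in phases. Phase $t$ has a value $g_t$ and produces sets $A_t$ and $R_t$. A vertex of $W$, together with its ports, is \emph{known} once its value has been determined. A known port $p$ is \emph{done} if $p\in R_s$ for a completed phase $s$ with $g_s=\sigma(p)$.

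We repeat the following until all of $W$ is known. If every known port is done, take the first unknown $w\in W$ and declare that $\sigma(w)=(w,1_\Gamma)$. Otherwise choose a known port $p$ that is not done, and run the next phase $t$ with $g_t=\sigma(p)$.
\begin{enumerate}
\item \emph{Exploration.} Apply Lemma \ref{lem:explore} to $H-F$, the set $\Pi_t$ of unknown ports, the vertex $p$ and the hidden set
\[
L_t=\{u\in V(H)\setminus X:\sigma(u)=g_t\}\setminus\bigcup_{s<t,\ g_s=g_t}R_s.
\]
Let $A_t$, $R_t$, $K_t=L_t\cap R_t$ and $\rho_t$ be as in that lemma. The ports in $K_t\cap\Pi_t$ have value $g_t$, so the corresponding vertices of $W$ become known.
\item \emph{Clean-up.} Let $\cA_t=(A_1,\dots,A_t)$. While some vertex $v$ is forced for $(H-F,\cA_t,U)$, ask whether $v\in X$. Add $v$ to $F$ if it is, and to $U$ if it is not.
\end{enumerate}

By induction and Lemma \ref{lem:explore}(1), the sets $L_t$ and $K_t$ are unions of components of $H-X$. By the definition of $L_t$, the sets $K_t$ are pairwise disjoint. Each phase makes its port done, so there are polynomially many phases.

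\begin{claim}
Every declaration $\sigma(w)=(w,1_\Gamma)$ is correct.
\end{claim}

\begin{proof}
A port that is done lies in $K_s$, where $s$ is the first phase witnessing this. Its component in $H-X$ is contained in $K_s$, and all ports in $K_s$ are known after phase $s$. At the time of the declaration, $H-X$ therefore has no path from a known port to an unknown port. So $G-X$ has no path from a known to an unknown vertex of $W$. Hence $w$ is the first vertex of $W$ in its component.
\end{proof}

\begin{claim}
The clean-ups ask at most $3k$ questions in total, and $\sum_t\rho_t\leq4k$.
\end{claim}

\begin{proof}
Consider the integer $\Phi=\mu(H-F,\cA_t,U)+2|F|$, which is initially $0$. The indicator vector of $X\setminus F$ solves the linear program, so $\Phi\leq2k$ throughout. Adding a set to $\cA_t$ does not decrease $\Phi$. Neither does adding a vertex to $F$, since a solution without that vertex extends by giving it value $1$. Adding a forced vertex to $U$ increases $\Phi$. So the clean-ups receive at most $2k$ negative answers and at most $k$ positive answers.

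For each phase $t$, fix the $\rho_t$ paths of Lemma \ref{lem:explore}(3). They end at distinct vertices of $X\setminus F$. Call such a path \emph{repeated} if its end $x$ is also the end of a path from an earlier phase, and $x$ is still outside $F$ after the clean-up of phase $t$. Each $x\in X$ is the end of at most two paths that are not repeated: the first path that reaches it, and one from the phase in which it enters $F$. So at most $2k$ paths are not repeated.

Let $m_t$ be the number of repeated paths in phase $t$. Extend each of them backwards along an earlier path with the same end. Since the sets $K_s$ are disjoint, we obtain $m_t$ paths from $A_t$ to $A_1\cup\dots\cup A_{t-1}$ that are disjoint outside the sets of $\cA_t$. Let $F_t$, $U_t$ and $\Phi_t$ denote the values after phase $t$. The paths avoid $F_t$, and at this time no vertex is forced. Lemma \ref{lem:forced} and the monotonicity shown above give
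\[
\Phi_t\ \geq\ \mu(H-F_t,\cA_{t-1},U_t)+2|F_t|+m_t\ \geq\ \Phi_{t-1}+m_t.
\]
Thus $\sum_t m_t\leq2k$, and $\sum_t\rho_t\leq 4k$.
\end{proof}

The ports in $K_t\cap\Pi_t$ have a common value, so they belong to distinct vertices of $W$, all of which become known in phase $t$. Hence $\sum_t|K_t\cap\Pi_t|\leq|W|$, and the explorations ask at most $8k+2|W|$ questions. Altogether there are at most $11k+3|W|$ questions.

Run the procedure on every binary string of this length, reading the answers from the string. Abandon a run if it needs more answers, if the sets $A_s$ and $F$ fail to be pairwise disjoint, or if $\Phi$ becomes infinite. Every run takes polynomial time. For each $X$, the run with the true answers outputs the pattern of $X$.
\end{proof}

We record two special cases for unlabeled graphs. The \emph{trace} of a set $X$ on a set $W$ is the pair consisting of $X\cap W$ and the partition of $W\setminus X$ given by the components of $G-X$. If $X$ is a $\{P_1,\dots,P_\ell\}$-multiway cut, its \emph{type} on a set $B$ of non-terminals maps $y\in B$ to $\del$ if $y\in X$, to $i$ if $y\in\reach(P_i,X)$, and to $0$ otherwise.

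\begin{corollary}\label{cor:lists}
Let $G$ be an undirected graph and $k$ an integer.
\begin{enumerate}
\item Given $W\subseteq V(G)$, one can compute a list of size $2^{\bigoh(k+|W|)}$ containing the trace on $W$ of every set of at most $k$ vertices.
\item Given $\cP$ and $B$, one can compute a list of size $2^{\bigoh(k+|B|)}$ containing the type on $B$ of every $\cP$-multiway cut of size at most $k$.
\end{enumerate}
In each case the running time is the stated size bound times $n^{\bigoh(1)}$.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{lem:patterns} for the trivial group. For the second, use the group $(\mathbb{Z},+)$. Orient the edges of $G$ arbitrarily and label them $0$. Add a vertex $w_0$ with an arc of label $i$ to each vertex of $P_i$, for every $i$. The set $W=\{w_0\}\cup B$, ordered with $w_0$ first, is a gfvs. So is every $\cP$-multiway cut $X$, and its pattern gives $y$ the value $(w_0,i)$ exactly when $y\in\reach(P_i,X)$.
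\end{proof}

\section{Treewidth reduction lemma}

Fix an undirected graph $G$, a partition $\cP$ of a terminal set $T$, and an integer $k$. Write $R_0=V(G)\setminus T$, and assume that $R_0\neq\emptyset$. This section proves the following.

\begin{lemma}\label{lem:reduction}
In time $2^{\bigoh(k)}n^{\bigoh(1)}$, one can compute
\begin{itemize}
\item a family $\cR$ of at most $4^{3k+1}n$ connected subsets of $R_0$, each with at most $3k+1$ neighbors, and
\item for each $R\in\cR\cup\{R_0\}$, a list $\cB(R)$ of $2^{\bigoh(k)}$ non-empty subsets of $R$, each of size at most $5k+2$,
\end{itemize}
with the following property. For every minimal $\cP$-multiway cut $X$ of size at most $k$ and every $R\in\cR\cup\{R_0\}$, there is a set $B\in\cB(R)$ such that every component of $G[R\setminus B]$ that meets $X$ belongs to $\cR$.
\end{lemma}

To see this as a treewidth reduction, fix $X$, start at $R_0$, and recurse into the components that meet $X$. The sets $(B\cup N(R))\setminus T$ that arise have size at most $8k+3$, and they are the bags of a tree decomposition of the torso of $G-T$ on a superset of $X$. The decomposition depends on $X$, but the lists do not.

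We first show how to find a part of the graph that contains the terminals, avoids $X$ and has a small boundary. As in \cite{LRS}, the reason is that each vertex of a minimal cut borders a set that can be enlarged to one side of an important separator.

\begin{lemma}\label{lem:shield}
Let $H$ be a graph and let $\cQ$ be a partition of a set $Q\subseteq V(H)$. In time $2^{\bigoh(k)}n^{\bigoh(1)}$, one can compute a list of $2^{\bigoh(k)}$ subsets of $V(H)\setminus Q$, each of size at most $2k$, such that every minimal $\cQ$-multiway cut $X$ of size at most $k$ is disjoint from $\reach_H(Q,S)$ for some listed set $S$.
\end{lemma}

\begin{proof}
Write $\cQ=\{Q_1,\dots,Q_\ell\}$. Compute any $\cQ$-multiway cut $Y$ of size at most $k$, and return the empty list if there is none. The sets $C_i=\reach_H(Q_i,Y)$ are pairwise disjoint.

Go through the types $\tau$ on $Y$ listed by Corollary \ref{cor:lists}(2). For each, put
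\[
Y_i=\{y\in Y:\tau(y)\notin\{\del,i\}\},\qquad H_i=H[C_i\cup Y_i].
\]
For every choice of important $Y_i$-$Q_i$ separators $S_i$ in $H_i$ with $\sum_i|S_i|\leq k$, list the set $S=Y\cup\bigcup_iS_i$. The separator $S_i$ is empty exactly when $H_i$ has no $Y_i$-$Q_i$ path. The sizes of the remaining separators are positive and sum to at most $k$, so they can be chosen in at most $2^k$ ways. By Proposition \ref{prop:imp}(1), each $\tau$ contributes at most $2^k4^k$ sets.

Now let $X$ be a minimal $\cQ$-multiway cut of size at most $k$, and let $\tau$ be its type on $Y$. Then $X\cap C_i$ is a $Y_i$-$Q_i$ separator in $H_i$. By Proposition \ref{prop:imp}(2), there is an important one $S_i$ with
\[
|S_i|\leq|X\cap C_i|\qquad\text{and}\qquad\reach_{H_i}(Y_i,S_i)\supseteq\reach_{H_i}(Y_i,X\cap C_i).
\]
The corresponding set $S$ is listed.

Suppose that some $x\in X$ is reachable from $Q_i$ in $H-S$. Then $x\in C_i$, and $x$ is reachable from $Q_i$ in $H_i-S_i$. By minimality, some path from $x$ to a part $Q_j$ with $j\neq i$ meets $X$ only in $x$. The first vertex of this path outside $C_i$ lies in $Y$ and has type $j$, so it belongs to $Y_i$. Hence $x$ has a neighbor in $\reach_{H_i}(Y_i,X\cap C_i)\subseteq\reach_{H_i}(Y_i,S_i)$. This gives a $Y_i$-$Q_i$ path in $H_i-S_i$, a contradiction.
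\end{proof}

Next we define the family $\cR$. Fix a linear order of $V(G)$ in which the terminals come first. For a non-empty set $R$, let $\min R$ be its first vertex.

\begin{definition}
A non-empty connected set $R\subseteq R_0$ is {\bf closed} if every connected set $R'\supsetneq R$ with $\min R'=\min R$ satisfies $|N(R')|>|N(R)|$.
\end{definition}

\begin{observation}\label{obs:count}
There are at most $4^bn$ closed sets with at most $b$ neighbors, and they can be listed in time $4^bn^{\bigoh(1)}$.
\end{observation}

\begin{proof}
Fix $v\in R_0$, and add a vertex $q^\star$ adjacent to all vertices before $v$. If $R$ is connected and $\min R=v$, then $N(R)$ is a $v$-$q^\star$ separator with $\reach(v,N(R))=R$. Conversely, for every $v$-$q^\star$ separator $S$, the set $\reach(v,S)$ is connected, has first vertex $v$, and has all its neighbors in $S$. So the closed sets with first vertex $v$ are exactly the sets $\reach(v,S)$ with $S$ important. Apply Proposition \ref{prop:imp}(1).
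\end{proof}

The next lemma allows the recursion to stay among the closed sets, however deep it goes.

\begin{lemma}\label{lem:closure}
Let $R$ be closed or equal to $R_0$. Let $v=\min R$ and $U\subseteq R\setminus\{v\}$. In polynomial time one can find a set $\widehat U$ such that $U\subseteq\widehat U\subseteq R\setminus\{v\}$, $|N(\widehat U)|\leq|N(U)|$, and every component of $G[\widehat U]$ is closed.
\end{lemma}

\begin{proof}
Among the sets between $U$ and $R\setminus\{v\}$, let $\widehat U$ have the fewest neighbors and, subject to that, be maximal. It can be found by submodular minimization.

Let $C$ be a component of $G[\widehat U]$, and let $C'\supsetneq C$ be connected with $\min C'=\min C$. All vertices of $C'$ come after $v$. Put $C''=C'\cap R$, so that $C''\subseteq R\setminus\{v\}$. We claim that
\[
|N(C)|\ \leq\ |N(C''\cap\widehat U)|\ \leq\ |N(C'')|\ \leq\ |N(C')|.
\]
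The first inequality holds because $C$ is a component of $G[C''\cap\widehat U]$.

The second is an equality if $C''\subseteq\widehat U$. Otherwise $|N(C''\cup\widehat U)|>|N(\widehat U)|$ by the choice of $\widehat U$, and submodularity gives a strict inequality.

The third is an equality if $C'\subseteq R$, which is always the case when $R=R_0$. Otherwise $R$ is closed, and $R\cup C'$ is a connected proper superset of $R$ with first vertex $v$. So $|N(R\cup C')|>|N(R)|$, and submodularity again gives a strict inequality.

Since $C'\not\subseteq\widehat U$, at least one of the last two inequalities is strict. Hence $C$ is closed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
Let $\cR$ consist of the closed sets with at most $3k+1$ neighbors, listed by Observation \ref{obs:count}. To each $R$ we attach a boundary $\partial R$, a graph $G_R$ and a list of \emph{states}. We treat $R_0$ as a separate object even if the same set occurs in $\cR$.
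\begin{itemize}
\item For $R\in\cR$, let $\partial R=N(R)$ and $G_R=G[N[R]]$. The states are the pairs $(D,\cQ)$ with $|D|\leq k$ in the list of traces on $\partial R$ that Corollary \ref{cor:lists}(1) gives for $G_R$.
\item For $R_0$, let $\partial R_0=T$ and $G_{R_0}=G$. The only state is $(\emptyset,\cP)$.
\end{itemize}
Each $R$ has $2^{\bigoh(k)}$ states. Let $v=\min R$. For each state $(D,\cQ)$, apply Lemma \ref{lem:shield} to $G_R-D$ and $\cQ$. For each resulting set $S\subseteq R$, put
\[
M=\reach_{G_R-D}(\partial R\setminus D,\,S),\qquad U=R\setminus(M\cup S\cup\{v\}).
\]
No edge joins $U$ to $M$, so $N(U)\subseteq S\cup D\cup\{v\}$ and $|N(U)|\leq3k+1$. Compute $\widehat U$ by Lemma \ref{lem:closure}, and add to $\cB(R)$ the set
\[
B=\bigl(S\cup\{v\}\cup N(\widehat U)\bigr)\cap(R\setminus\widehat U).
\]
It contains $v$ and has at most $5k+2$ vertices. Every component of $G[R\setminus B]$ is either a component of $G[\widehat U]$ or a subset of $M$. Those of the first kind are closed and have at most $3k+1$ neighbors, so they belong to $\cR$.

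Let $X$ be a minimal $\cP$-multiway cut of size at most $k$. Its \emph{true state} $(D,\cQ)$ at $R\in\cR$ is the trace of $X\cap N[R]$ on $\partial R$ in $G_R$. At $R_0$, it is $(\emptyset,\cP)$. In either case the true state is listed, and $X\cap R$ is a minimal $\cQ$-multiway cut of $G_R-D$; for $R\in\cR$ this is Observation \ref{obs:restrict}. By Lemma \ref{lem:shield}, one of the sets $S$ gives $M\cap X=\emptyset$. The corresponding set $B$ is as required.
\end{proof}

\section{The main theorem}

We first solve the weighted multiway cut problem by dynamic programming over the family of Lemma \ref{lem:reduction}. We then use Lemma \ref{lem:patterns} once more to handle group labels.

\subsection{Weighted multiway cuts}

\begin{lemma}\label{lem:mwc}
Given a graph $G$ with weights $\omega$, a partition $\cP$ of a terminal set $T$, and an integer $k$, one can find in time $2^{\bigoh(k)}n^{\bigoh(1)}$ a lightest $\cP$-multiway cut of size at most $k$, or decide that none exists.
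\end{lemma}

\begin{proof}
The case $V(G)=T$ is trivial. Otherwise we use the sets, boundaries and states from the proof of Lemma \ref{lem:reduction}. For each $R\in\cR\cup\{R_0\}$, each state $(D,\cQ)$ of $R$ and each $j\in\{0,\dots,k\}$, we compute an entry $\sol(R,D,\cQ,j)$. It is either undefined or a $\cQ$-multiway cut of $G_R-D$ with at most $j$ vertices. We process $\cR$ in order of increasing size, and $R_0$ last.

To compute an entry, go through all $B\in\cB(R)$ and all types $\tau$ on $B$ listed by Corollary \ref{cor:lists}(2) for $G_R-D$ and $\cQ$. Extend $\tau$ to $\partial R$ by giving $D$ the value $\del$ and the $i$th part of $\cQ$ the value $i$. Discard $\tau$ if two adjacent vertices of $B\cup\partial R$ have different values, neither of which is $\del$.

Let $C$ be a component of $G[R\setminus B]$. Since $N(C)\subseteq B\cup\partial R$, we may define $D_C$ as the set of vertices of $N(C)$ with value $\del$, and $\cQ_C$ as the partition of $N(C)\setminus D_C$ by value. The \emph{options} for $C$ are
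\begin{itemize}
\item the empty set, if $\cQ_C$ has at most one part, and
\item if $C\in\cR$, all defined entries $\sol(C,D_C,\cQ',j')$ in which $\cQ'$ refines $\cQ_C$.
\end{itemize}
These entries have already been computed, because $B\neq\emptyset$. A \emph{candidate} is the union of $B\cap\tau^{-1}(\del)$ with one option for each component. A lightest candidate of size at most $j$ is found by scanning the components and keeping a lightest partial union of each size up to $j$. We store a lightest such candidate over all $B$ and $\tau$, if there is one. The total time is $2^{\bigoh(k)}n^{\bigoh(1)}$.

\begin{claim}
Every candidate $Z$ is a $\cQ$-multiway cut of $G_R-D$.
\end{claim}

\begin{proof}
Consider a path in $G_R-D-Z$ that meets $B\cup\partial R$ exactly in its two ends. If it is a single edge, its ends have the same value, since $\tau$ was not discarded. Otherwise its interior lies in one component $C$. The option chosen for $C$ then ensures that its ends lie in the same part of $\cQ_C$, so again they have the same value. Hence $\tau$ is constant along every path of $G_R-D-Z$, wherever it is defined. Different parts of $\cQ$ have different values.
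\end{proof}

\begin{claim}
Let $X$ be a minimal $\cP$-multiway cut of size at most $k$, with true state $(D,\cQ)$ at $R$. Then $\sol(R,D,\cQ,|X\cap R|)$ is defined and has weight at most $\omega(X\cap R)$.
\end{claim}

\begin{proof}
We use induction in the order of processing. Take the set $B$ that Lemma \ref{lem:reduction} provides for $X$, and let $\tau$ be the type of $X\cap R$ on $B$. After the extension to $\partial R$, vertices in a common component of $G_R-X$ have equal values. So $\tau$ is not discarded.

Let $C$ be a component of $G[R\setminus B]$. If $C\cap X=\emptyset$, then $N(C)\setminus X$ lies in one component of $G_R-X$, and the empty set is an option. Otherwise $C\in\cR$. The true state at $C$ has the form $(D_C,\cQ')$, and $\cQ'$ refines $\cQ_C$ because $G_C$ is a subgraph of $G_R$. By induction, $C$ has an option of size at most $|X\cap C|$ and weight at most $\omega(X\cap C)$. These options and $X\cap B$ form a candidate of size at most $|X\cap R|$ and weight at most $\omega(X\cap R)$.
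\end{proof}

Since the weights are non-negative, some optimal solution is inclusion-minimal whenever a solution exists. By the two claims, it suffices to return a lightest defined entry at $R_0$, and to report failure if there is none.
\end{proof}

\subsection{Group labeled graphs}

We can now prove the theorem stated in the introduction.

\maintheorem*

\begin{proof}
Ignoring the weights, find a gfvs $W$ of size at most $k$ in time $4^kn^{\bigoh(1)}$ by the algorithm of \cite{IWY}. If there is none, report this. Otherwise untangle the labels on $G-W$ and compute the list of Lemma \ref{lem:patterns}.

Consider a listed function $\sigma$ for which $D=\sigma^{-1}(\del)$ has size at most $k$. Let $H$ be the port graph of $G-D$ with respect to $W\setminus D$. Give the ports values by \eqref{eq:port}, and let $\cP$ be the partition of the ports by value. By Lemma \ref{lem:mwc}, compute a lightest $\cP$-multiway cut $Z$ of $H$ with $|Z|\leq k-|D|$, if there is one. We return a lightest set $D\cup Z$ over all $\sigma$. The running time is $2^{\bigoh(k)}n^{\bigoh(1)}$.

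Every such set $D\cup Z$ is a gfvs. To see this, label each $w\in W\setminus D$ by the group element in $\sigma(w)$. In a component of $H-Z$ that contains ports, all ports have the same value, and we label the whole component by its group element. Label the other components by $1_\Gamma$. By the construction of $H$, this is a consistent labeling of $G-(D\cup Z)$.

Conversely, let $X$ be an optimal solution. Its pattern $\sigma$ is listed and gives $D=X\cap W$. As noted in Section \ref{sec:ports}, the extension of $\sigma$ is constant on the components of $H-X$. So $X\setminus W$ is a $\cP$-multiway cut of size at most $k-|D|$. Hence the returned set has weight at most $\omega(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For odd cycles, label every edge by the non-zero element of $\mathbb{Z}_2$. For cycles through a prescribed vertex set, label each of the $m$ edges incident with that set by its own generator of $\mathbb{Z}_2^m$, and label all other edges by $0$. Multiway cuts are covered by Lemma \ref{lem:mwc}.

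For {\sc Vertex Multicut}, list the traces $(D,\cP)$ on the at most $2p$ terminals by Corollary \ref{cor:lists}(1). Keep those with $|D|\leq k$ in which no part contains a terminal pair. For each, apply Lemma \ref{lem:mwc} to $G-D$ with budget $k-|D|$, add $D$ to the result, and take the lightest set obtained.

For edge deletion, subdivide each edge, give the new vertex the weight of the edge, and give all original vertices weight $\infty$. If the edge has a label, put it on one half and the identity on the other.
\end{proof}

\section{Conclusions}

Weights do not change the single-exponential complexity of {\sc Group Feedback Vertex Set}. The base of our exponential is much larger than the base $4$ known for the unweighted problem, and it would be interesting to narrow this gap.

The dynamic program relies on the components of $G[R\setminus B]$ being independent once their boundaries have been described. Terminal pairs joining different components destroy this independence, and so do arcs crossing a directed cut backwards. Our method therefore gives no $2^{\bigoh(k)}n^{\bigoh(1)}$ time algorithm for weighted {\sc Multicut} with an unbounded number of pairs, or for weighted $s$-$t$ cuts in digraphs. We leave both questions open.

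\end{document}
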